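\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof that planar graphs with girth at least 5 are $(3,4)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(d_1,d_2)$-coloring of a graph splits its vertices into two classes that induce subgraphs of maximum degree at most $d_1$ and $d_2$, respectively.
Choi, Yu, and Zhang used discharging to show that every planar graph with girth at least $5$ has a $(3,4)$-coloring.
We deduce their theorem from Euler's formula and Hall's theorem, with no reducible configurations and no discharging.
With Rado's theorem in place of Hall's, the same argument decomposes every such graph into a forest and a graph of maximum degree at most $3$.
In particular, these graphs are even $(3,3)$-colorable.
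\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple unless we say otherwise, and a forest has infinite girth.
A {\it $(d_1,\ldots,d_k)$-coloring} of a graph is a partition of its vertices into classes $V_1,\ldots,V_k$ in which each vertex of $V_i$ has at most $d_i$ neighbors in $V_i$.
Such colorings are called {\it improper} or {\it defective}.
Some authors require the classes to be nonempty.
For two classes and at least two vertices this makes no difference, since any one vertex may be moved into an empty class.

Three classes suffice for planar graphs: Cowen, Cowen, and Woodall~\cite{CCW} showed that all of them are $(2,2,2)$-colorable.
With two classes, no choice of $d_1$ and $d_2$ works for all planar graphs, even those with girth $4$ (see~\cite{MO}).
Girth $5$ is therefore the first case of interest.
Here colorability was established for the pair $(4,4)$ by \v Skrekovski~\cite{Sk}, for $(2,6)$ by Borodin and Kostochka~\cite{BK}, for $(3,5)$ by Choi and Raspaud~\cite{CR}, and for $(1,10)$ by Choi, Choi, Jeong, and Suh~\cite{CCJS}.
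Choi, Yu, and Zhang were the first to bring the sum $d_1+d_2$ below $8$.

\begin{thm}[\cite{CYZ}]\label{thm:main}
Every planar graph with girth at least $5$ is $(3,4)$-colorable.
\end{thm}

Their proof is a discharging argument with many reducible configurations and several exceptional faces.
A second proof is contained in later work of Kostochka and Xu~\cite{KX}, who showed that a graph is $(2,4)$-colorable, even in the setting of DP-coloring, if each of its subgraphs $H$ has at most $(5|V(H)|+2)/3$ edges.
That proof is an induction on graphs with variable vertex capacities, and it combines a potential function with reducible configurations and discharging.

We give a direct proof of Theorem~\ref{thm:main} that takes about a page.
Hall's theorem provides a subgraph that has at most one cycle in each component and misses at most three edges at each vertex.
We then color this subgraph as if it were a forest.
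The method also gives the following stronger statement, which we have not found in the literature.

\begin{thm}\label{thm:forest}
The edges of every planar graph with girth at least $5$ can be partitioned into a forest and a graph of maximum degree at most $3$.
Consequently, every planar graph with girth at least $5$ is $(3,3)$-colorable.
\end{thm}

Choi and Raspaud~\cite{CR} asked for the least $d$ such that all planar graphs with girth at least $5$ are $(3,d)$-colorable.
An example of Montassier and Ochem~\cite{MO} gives $d\geq 2$, so Theorem~\ref{thm:forest} leaves only $d\in\{2,3\}$.
We do not recover the $(2,4)$-colorability that follows from~\cite{KX}.

The closest precedent for our method is a paper of Kir\'aly~\cite{Ki}.
Egawa and Ozeki~\cite{EO} had shown that a Hall-type condition on neighborhoods guarantees a spanning tree with prescribed lower bounds on its degrees.
Kir\'aly used their theorem to reprove the result of He, Hou, Lih, Shao, Wang, and Zhu~\cite{HHLSWZ} that Theorem~\ref{thm:forest} holds with $4$ in place of $3$.
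The new ingredient here is Lemma~\ref{lem:count}, which verifies the condition with the constant $3$ by applying Euler's formula both to a subgraph and to a contraction of it.
Our proofs do not rely on the results of these papers.

Section 2 contains two lemmas, from which Theorem~\ref{thm:main} follows in Section 3.
Section 4, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:forest}.

We close this section by fixing notation.
From here on, $G$ is a planar graph with girth at least $5$.
The degree of a vertex $v$ is $d(v)$ in $G$ and $d_F(v)$ in a subgraph $F$.
The set $N[v]$ consists of $v$ and its neighbors in $G$, and $N[S]=\bigcup_{v\in S}N[v]$ for $S\subseteq V(G)$.
We write $X$ for the set of vertices of $G$ with degree at least $4$.
As in~\cite{CYZ}, the two colors of a $(3,4)$-coloring are named $3$ and $4$, so that a vertex of color $i$ may have $i$ neighbors of its own color.

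\section{Structural Lemmas}

We use two standard consequences of Euler's formula.
A planar graph with $n\geq 1$ vertices has fewer than $3n$ edges, and it has fewer than $\frac{5}{3}n$ edges if its girth is at least $5$.

\begin{lem}\label{lem:count}
Every nonempty set $S\subseteq V(G)$ satisfies $\sum_{v\in S}(d(v)-3)<|N[S]|$.
\end{lem}

\begin{proof}
Let $T=N[S]\setminus S$, and let $H$ be the graph on $N[S]$ formed by the edges of $G$ with at least one end in $S$.
For each $t\in T$, choose a neighbor $p(t)\in S$ and {\it mark} the edge $tp(t)$.
Let $a$ be the number of edges with both ends in $S$, and let $b$ be the number of unmarked edges between $S$ and $T$.
Then $\sum_{v\in S}d(v)=2a+b+|T|$ and $|N[S]|=|S|+|T|$, so we must show that $2a+b<4|S|$.

First, contract the marked edges of $H$.
This gives a planar multigraph on $S$ with $a+b$ edges: an edge inside $S$ is unchanged, and an unmarked edge $tv$ with $t\in T$ becomes an edge between the distinct vertices $p(t)$ and $v$.
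Each of these edges comes from a path of length at most $2$ in $G$ with the same ends, and different edges come from different paths.
Two parallel edges would thus give a cycle of length at most $4$ in $G$.
Hence the multigraph is simple, and
\begin{equation}\label{eq:one}
a+b<3|S|.
\end{equation}

Second, return to $H$ and delete the vertices of $T$ that have degree $1$ in $H$.
Suppose that $k$ vertices of $T$ remain.
Each of them is incident with an unmarked edge, so $k\leq b$.
The remaining subgraph of $G$ has $|S|+k$ vertices and $a+b+k$ edges, so $3(a+b+k)<5(|S|+k)$.
Therefore
\begin{equation}\label{eq:two}
3a+b\leq 3a+3b-2k<5|S|.
\end{equation}

The sum of \eqref{eq:one} and \eqref{eq:two} is $4a+2b<8|S|$, as required.
\end{proof}

Hall's theorem~\cite{Ha} states that a finite family of sets has distinct representatives if, for every $m$, any $m$ members of the family together contain at least $m$ elements.

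\begin{lem}\label{lem:hall}
There is a spanning subgraph $F$ of $G$ such that each component of $F$ has at most one cycle and $d_F(v)\geq d(v)-3$ for every vertex $v$.
\end{lem}

\begin{proof}
Consider the family that contains $d(v)-3$ copies of $N[v]$ for each $v\in X$.
If the members of a nonempty subfamily come from exactly the vertices of $S\subseteq X$, then there are at most $\sum_{v\in S}(d(v)-3)$ of them, and their union is $N[S]$.
By Lemma~\ref{lem:count}, Hall's theorem applies.
We obtain pairwise disjoint sets $A_v\subseteq N[v]$ with $|A_v|=d(v)-3$, one for each $v\in X$.

For each $v\in X$, let every $u\in A_v$ {\it select} an edge incident with $u$, as follows.
If $u\neq v$, then $u$ selects $uv$.
If $u=v$, then $u$ selects an edge from $v$ to a neighbor outside $A_v$, which exists because $|A_v|<d(v)$.
Let $F$ be the spanning subgraph formed by the selected edges.

The vertices of $A_v$ select distinct edges incident with $v$, so $d_F(v)\geq d(v)-3$ for $v\in X$.
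For $v\notin X$ this inequality is trivial.
Since the sets $A_v$ are disjoint, no vertex selects more than one edge.
Thus each component of $F$ has no more edges than vertices, and so it has at most one cycle.
\end{proof}

\section{Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Lemma~\ref{lem:hall}.
Each component of $F$ consists of a spanning tree and at most one extra edge.
Color the tree properly with the colors $3$ and $4$.
If there is an extra edge and both of its ends have color $3$, then exchange the two colors on this component.

Now in $F$, a vertex of color $3$ has no neighbor of color $3$, and a vertex of color $4$ has at most one neighbor of color $4$.
Every vertex is incident with at most three edges of $G$ outside $F$.
Hence we have a $(3,4)$-coloring of $G$.
\end{proof}

\section{Removing the Cycles}

Because the inequality in Lemma~\ref{lem:count} is strict, the subgraph $F$ can be chosen to be a forest.
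This step is an instance of the theorem of Egawa and Ozeki~\cite{EO}; see also~\cite{Ki}.
We derive it from Rado's extension of Hall's theorem~\cite{Ra}, stated here for the cycle matroid of a graph.
The {\it rank} of a set of edges is the largest number of its edges that form a forest.

\begin{thm}[\cite{Ra}]\label{thm:rado}
Suppose that a finite family of sets of edges of a graph has the property that, for every $m$, the union of any $m$ members has rank at least $m$.
Then the family has distinct representatives that form a forest.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
For each $v\in X$, take $d(v)-3$ copies of the set of edges incident with $v$.
Consider a nonempty subfamily whose members come from exactly the vertices of $S\subseteq X$.
It has at most $\sum_{v\in S}(d(v)-3)$ members, and its union is the edge set of the graph $H$ on $N[S]$ formed by the edges with an end in $S$.
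The components of $H$ have vertex sets $N[S_1],\ldots,N[S_c]$, where $S_1,\ldots,S_c$ are nonempty sets that partition $S$.
By Lemma~\ref{lem:count} applied to each $S_i$, the rank of $E(H)$ is
$$\sum_{i=1}^{c}\bigl(|N[S_i]|-1\bigr)\geq\sum_{v\in S}(d(v)-3).$$
Theorem~\ref{thm:rado} therefore gives a spanning forest $F$ of $G$ with $d_F(v)\geq d(v)-3$ for all $v\in X$.
It follows that $G-E(F)$ has maximum degree at most $3$, and any proper $2$-coloring of $F$ is a $(3,3)$-coloring of $G$.
\end{proof}

\end{document}
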